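\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tend}{\tau_{\mathrm{end}}}
\newcommand{\Cb}{C_b^\infty}
\newcommand{\Ord}{\mathcal{O}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Polarized high-frequency waves as a regular perturbation\\ of the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baumstark, Jahnke and Lubich showed that semilinear hyperbolic systems with a small parameter have polarized solutions, which are described over long times, and to any order, by an essentially unique modulated Fourier expansion. This note gives a short, self-contained proof of their theorem. Multiplying the equation by a Taylor polynomial of an eigenprojection produces a second equation, and the pair is a regular perturbation of the polarization condition and the nonlinear Schr\"odinger equation. A single induction step then replaces the staggered hierarchy of modulation equations. It yields the expansion, the size of the harmonics, the size of the residual and the uniqueness of the coefficients.
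\end{abstract}

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{pde}
\partial_t u+A(\partial_x)u+\frac1\eps Eu=\eps\,T(u,u,u),
\qquad x\in\R^d,\quad 0\le t\le \tend/\eps,
\end{equation}
for $u(t,x)\in\R^n$ and small $\eps>0$. The coefficients of $A(\partial_x)=\sum_{\ell=1}^d A_\ell\partial_\ell$ are real symmetric matrices, the matrix $E$ is real and skew-symmetric, and $T$ is a real trilinear map, which we extend trilinearly to $\IC^n$. We write $T(u)$ for $T(u,u,u)$. Examples are Klein--Gordon systems and the Maxwell--Lorentz system \cite{CL09}.

\paragraph{Polarized solutions.}
Let $(\omega,\kappa)$ satisfy the dispersion relation, and put $\phi=(\kappa\cdot x-\omega t)/\eps$. Baumstark, Jahnke and Lubich \cite{BJL} proved that, for odd $m$, there are solutions
\[
u=\sum_{|j|\le m,\ j\text{ odd}}u_j\,e^{\ii j\phi}+\Ord(\eps^{m+1})
\]
with non-oscillatory functions $u_j$, so that no other frequency belonging to $\kappa$ is visible. The component of $u_1(0,\cdot)$ in the eigenspace of $\omega$ can be prescribed, and it determines $u$ up to $\Ord(\eps^{m+1})$. The leading term solves a nonlinear Schr\"odinger equation (NLS).

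\paragraph{Existing proofs.}
The proof in \cite{BJL} is close to the constructions of diffractive geometric optics \cite{DJMR96,Lan98}. It has three families of unknowns: the polarized part of $u_1$, its complement, and the higher harmonics. Their equations are staggered. The polarized part at one order is driven by the complement at the next, which has to be eliminated, and two algebraic lemmas from \cite{Lan11} identify the outcome as a Schr\"odinger equation. A count of lost derivatives in Wiener spaces, an estimate of the residual harmonic by harmonic, and Gronwall's lemma complete the argument.

Logioti, Meng and Schneider \cite{LMS25} diagonalize the system in Fourier space and appeal to the general theory of higher-order NLS approximations \cite{SU17}, which has its own hierarchy, indexed by branch, harmonic and order. They also allow quadratic terms, and do not address uniqueness. Shi and Lubich \cite{SL26} give a direct proof of a second-order approximation for a Klein--Gordon equation.

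\paragraph{A regular perturbation problem.}
With the phase as an independent variable, \eqref{pde} becomes an equation $F(V)=0$ that is polynomial in $\eps$. At $\eps=0$ it says only that $V$ is polarized. We adjoin a second equation $G(V)=0$, obtained by applying a Taylor polynomial of the eigenprojection and dividing by $\eps^2$. It is redundant for $\eps>0$. However, it is still polynomial in $\eps$, and at $\eps=0$ it is the NLS. The linearization of the pair at $\eps=0$ is uniquely solvable, so the Taylor coefficients of $V$ are found as in the implicit function theorem.

This removes the staggering, the elimination and both algebraic lemmas. The residual is small because it is a polynomial divisible by a power of $\eps$, and no derivatives are counted. The absence of negative powers of $\eps$ also shows that \emph{every} expansion with the stated properties obeys the same recursion. This is the step that uniqueness requires, and it is left implicit in \cite{BJL}. From the literature we use only textbook facts on Sobolev spaces and semilinear evolution equations.

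\paragraph{Origin of the ingredients.}
Colin and Lannes \cite{CL09} apply the eigenprojection at a shifted wave vector to the envelope equation, and Dumas, Lannes and Szeftel \cite{DLS14} use approximations of this projection to derive variants of the NLS. Expanding the eigenvalue relation is also the usual route to the algebraic lemmas. Here that device is applied once to the full equation and serves at all orders. Periodic profiles are standard \cite{DJMR96,CL09}, the Gronwall argument is the classical one for cubic nonlinearities \cite{KSM92}, and we compute two orders more than we keep, as in \cite{BJL}.

\paragraph{Outline.}
Section~\ref{sec:result} states the theorem. The expansion is constructed in Section~\ref{sec:construction} and estimated in Section~\ref{sec:bounds}, and Section~\ref{sec:unique} proves that it is unique.

\section{Setting and main result}\label{sec:result}

For $k\in\R^d$ let $A(k)=\sum_\ell k_\ell A_\ell$, so that $A(k)-\ii E$ is Hermitian.

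\begin{Assumption}\label{ass:omega}
We have $\kappa\in\R^d\setminus\{0\}$ and $\omega=\omega_1(\kappa)$, where $\omega_1(k)$ is an eigenvalue of $A(k)-\ii E$, of any multiplicity, that is twice continuously differentiable at $\kappa$. For $k$ near $\kappa$ it is the only eigenvalue in a fixed neighbourhood of $\omega$.
\end{Assumption}

We set
\[
c_g=\nabla\omega_1(\kappa),\qquad H=\nabla^2\omega_1(\kappa),\qquad
S=-\tfrac{\ii}{2}\nabla_\xi\cdot H\nabla_\xi,\qquad
\cL_j=A(j\kappa)-\ii E-j\omega .
\]
Let $P$ be the orthogonal projection onto $\ker\cL_1$, let $P^\perp=1-P$, and fix a Schwartz function $p:\R^d\to\IC^n$ with $Pp=p$. We write $I=[0,\tend]$, and $\Cb$ for the smooth functions of $(\tau,\xi)\in I\times\R^d$ that are bounded along with each of their derivatives.

\begin{Assumption}\label{ass:nls}
There is a solution $U\in\Cb$ of the NLS
\begin{equation}\label{nls}
(\partial_\tau+S)U=P\big(T(\overline U,U,U)+T(U,\overline U,U)+T(U,U,\overline U)\big),
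\qquad U(0,\cdot)=p .
\end{equation}
\end{Assumption}

\begin{Assumption}\label{ass:nonres}
The integer $m\ge1$ is odd, and $\cL_3,\cL_5,\dots,\cL_{m+2}$ are invertible.
\end{Assumption}

In the theorem, $\Ord(\cdot)$ refers to the maximum norm on $[0,\tend/\eps]\times\R^d$, with constants independent of $\eps$.

\begin{Theorem}[Baumstark, Jahnke and Lubich {\cite[Theorem 2.4]{BJL}}]\label{thm}
Let Assumptions \ref{ass:omega}--\ref{ass:nonres} hold. For all sufficiently small $\eps>0$, equation \eqref{pde} has a solution on $[0,\tend/\eps]$ of the form
\begin{equation}\label{mfe}
u=\sum_{|j|\le m,\ j\text{ odd}}u_j\,e^{\ii j\phi}+R_m,
\qquad u_{-j}=\overline{u_j},
\end{equation}
such that:
\begin{enumerate}
\item $Pu_1(0,\cdot)=p$.
\item $Pu_1=\Ord(1)$, $P^\perp u_1=\Ord(\eps)$ and $u_j=\Ord(\eps^{j-1})$ for $3\le j\le m$, and likewise for their derivatives in $(t,x)$ of any fixed order. The $u_j$ have asymptotic expansions in powers of $\eps$, with $\eps$-independent coefficients $v_j^\ell\in\Cb$. In particular,
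\begin{equation}\label{expansion}
u_j(t,x)=\sum_{\ell=0}^m\eps^\ell v_j^\ell(\eps t,x-c_gt)+\Ord(\eps^{m+1}).
\end{equation}
\item $R_m=\Ord(\eps^{m+1})$.
\end{enumerate}
These properties determine the $u_j$, and therefore $u$, up to $\Ord(\eps^{m+1})$.
\end{Theorem}

\begin{Remark}[Conventions]
Two conventions of \cite{BJL} have been written out. First, the expansion is taken in the variables $(\eps t,x-c_gt)$, as in Section~3 of that paper. Second, no other eigenvalue branch crosses $\omega_1$ at $\kappa$. This enters \cite{BJL} through the two algebraic lemmas, and Remark~\ref{rem:alg} shows that our proof works whenever their conclusions hold.

The second convention cannot simply be dropped. Let $d=1$ and $u=(a,b)\in\R^2\times\R^2$, and consider
\[
\partial_ta+\tfrac2\eps Ja=\eps(|a|^2-|b|^2)a,\qquad
\partial_tb+\partial_xb+\tfrac1\eps Jb=0,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
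\]
The branches $\omega_1\equiv2$ and $k+1$ cross at $\kappa=1$. Assumption~\ref{ass:nonres} holds, and $U\equiv p$ solves \eqref{nls} for $p=\frac12e^{-x^2}(1,\ii,1,\ii)$. A solution as in the theorem would satisfy $|b|=e^{-(x-t)^2}+\Ord(\eps)$, and hence $|a|^{-2}=e^{2x^2}-2\eps t+\Ord(\eps)$ for $|x|\le1$. This is impossible if $\tend>1/2$.
\end{Remark}

\section{Construction of the expansion}\label{sec:construction}

\subsection{Profiles in co-moving coordinates}

Let $V(\tau,\xi,\theta)$ be $2\pi$-periodic in $\theta$. By the chain rule, $u(t,x)=V(\eps t,x-c_gt,\phi)$ solves \eqref{pde} if
\begin{equation}\label{F}
F(V):=LV+\eps BV+\eps^2\big(\partial_\tau V-T(V)\big)
\end{equation}
vanishes, where $L=(A(\kappa)-\omega)\partial_\theta+E$ and $B=A(\partial_\xi)-c_g\cdot\nabla_\xi$. A subscript $j$ on a function of $\theta$ denotes its $j$th Fourier coefficient. Thus
\begin{equation}\label{Fj}
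F(V)_j=(\ii\cL_j+\eps B+\eps^2\partial_\tau)V_j-\eps^2T(V)_j .
\end{equation}

A \emph{profile} is a finite sum $V=\sum_{j\text{ odd}}V_je^{\ii j\theta}$ with $V_{-j}=\overline{V_j}\in\Cb$. Its \emph{degree} is the largest $|j|$ that occurs. We put
\[
X=\bigcap_{s\ge0}C^\infty\big(I,H^s(\R^d)\big)\subset\Cb,
\]
and say that a profile lies in $X$ if all $V_j$ do. The operations $L$, $B$, $\partial_\tau$ and $T$ preserve both the class of profiles and the class of profiles in $X$.

\subsection{The second equation}

\begin{Lemma}\label{lem:K}
There are differential operators $K_1,K_2$ in $\xi$, with constant matrix coefficients, such that $K=P+\eps K_1+\eps^2K_2$ satisfies $PK=K$ and
\begin{equation}\label{key}
K(\ii\cL_1+\eps B)=\eps^2SP+\eps^3K_2B .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Pi(k)$ be the eigenprojection for $\omega_1(k)$. By Assumption~\ref{ass:omega} it is given by the integral of the resolvent over a fixed circle around $\omega$. Hence it is smooth near $\kappa$, and $\Pi(\kappa)=P$. On $e^{\ii k\cdot\xi}$ the operator $\ii\cL_1+\eps B$ acts by the matrix
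$D=\ii\big(A(\kappa+\eps k)-\ii E-\omega-\eps c_g\cdot k\big)$. For fixed $k$ and $\eps\to0$,
\[
P\,\Pi(\kappa+\eps k)\,D
=\ii\big(\omega_1(\kappa+\eps k)-\omega-\eps c_g\cdot k\big)P\,\Pi(\kappa+\eps k)
=\tfrac\ii2\eps^2(k\cdot Hk)P+o(\eps^2).
\]
As the symbol of $K$ take the second-order Taylor polynomial in $\eps$ of $P\,\Pi(\kappa+\eps k)$, which is also a polynomial in $k$. The left-hand side of \eqref{key} is then cubic in $\eps$, with top term $\eps^3K_2B$. By the last display, its terms of order at most two add up to $\eps^2SP$.
\end{proof}

By \eqref{Fj} and \eqref{key}, the expression
\begin{equation}\label{G}
G(V):=\eps^{-2}KF(V)_1=(K\partial_\tau+SP+\eps K_2B)V_1-KT(V)_1
\end{equation}
contains no negative powers of $\eps$. At $\eps=0$ we have
\begin{equation}\label{limit}
F(V)=LV,\qquad G(V)=(\partial_\tau+S)PV_1-PT(V)_1 .
\end{equation}

\begin{Remark}\label{rem:alg}
The absence of crossings is used only in Lemma~\ref{lem:K}. If $Q$ is the pseudoinverse of $\ii\cL_1$, the algebraic lemmas used in \cite{BJL} read $PBP=0$ and $PBQBP=-SP$. Whenever these hold, $Q\,\ii\cL_1=P^\perp$ shows that $K=P(1-\eps BQ+\eps^2BQBQ)$ satisfies \eqref{key}.
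\end{Remark}

\subsection{Linear Schr\"odinger equations}

Neither Assumption~\ref{ass:nls} nor \eqref{expansion} provides decay in $\xi$, so we need uniqueness in $\Cb$.

\begin{Lemma}\label{lem:lin}
Let $M(\tau,\xi)$ be an $\R$-linear map of $\IC^n$ with entries in $\Cb$, let $h\in X$, and let $y_0=Py_0$ be a Schwartz function. Then
\begin{equation}\label{lin}
(\partial_\tau+S)y=P(My+h),\qquad y(0,\cdot)=y_0
\end{equation}
has exactly one solution $y\in\Cb$. It lies in $X$ and satisfies $y=Py$.
\end{Lemma}

\begin{proof}
For each integer $s\ge0$, the group $e^{-\tau S}$ is unitary on $H^s$ and commutes with $P$, and $M$ is bounded on $H^s$. Picard iteration in Duhamel's formula therefore converges in every $C(I,H^s)$ to a solution $y=Py$. The equation supplies the time derivatives, so $y\in X$.

For uniqueness, let $y\in\Cb$ solve \eqref{lin} with $h=0$ and $y_0=0$. Put $\rho(\xi)=(1+|\xi|^2)^{1/2}$ and $w=e^{-\rho(\delta\xi)}y\in X$, where $0<\delta\le1$. Then $w$ solves the same problem with $\nabla$ replaced by $\nabla+\delta(\nabla\rho)(\delta\xi)$. Since $\nabla\rho$ and its derivatives are bounded, this adds a source term of $H^s$ norm at most $C_s\delta\|w\|_{H^{s+1}}$. By Duhamel's formula and Gronwall's lemma, the numbers $N_s=\max_I\|w\|_{H^s}$ satisfy $N_s\le C_s'\delta N_{s+1}$. Moreover $N_d\le C\delta^{-d/2}$, because $|\partial_\xi^\alpha w|\le C_\alpha e^{-\rho(\delta\xi)}$. All constants are independent of $\delta$, so $N_0\le C\delta^dN_d\le C'\delta^{d/2}$. Letting $\delta\to0$ gives $y=0$ by Fatou's lemma.
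\end{proof}

The function $U$ solves \eqref{lin} with $h=0$ and $My=T(\overline U,U,y)+T(U,\overline U,y)+T(U,U,\overline y)$. Hence $U=PU\in X$. By trilinearity, the difference of two solutions of \eqref{nls} in $\Cb$ also solves a problem \eqref{lin}, with $h=0$ and $y_0=0$. So $U$ is the only solution of \eqref{nls} in $\Cb$.

\subsection{Solution modulo powers of $\eps$}

For polynomials in $\eps$, congruence modulo $\eps^{r+1}$ means equality of the coefficients of $\eps^0,\dots,\eps^r$. Superscripts on $V$ are indices, and c.c.\ is the complex conjugate of the preceding term.

\begin{Proposition}\label{prop}
For each $r=0,\dots,m+2$ there is exactly one polynomial $V=\sum_{\ell=0}^r\eps^\ell V^\ell$, with profiles of degree at most $m+2$ as coefficients, such that
\begin{equation}\label{cong}
F(V)\equiv0,\qquad G(V)\equiv0,\qquad PV_1(0,\cdot)\equiv p \pmod{\eps^{r+1}}.
\end{equation}
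The coefficient $V^\ell$ does not depend on $r$, lies in $X$ and has degree at most $\ell+1$. Moreover, $V^0=Ue^{\ii\theta}+\mathrm{c.c.}$
\end{Proposition}

\begin{proof}
By Assumption~\ref{ass:nonres}, the profiles of degree at most $m+2$ in the kernel of $L$ are those of the form $ye^{\ii\theta}+\mathrm{c.c.}$ with $y=Py$. For $r=0$, by \eqref{limit}, the conditions \eqref{cong} say that $V^0$ has this form and that $y$ solves \eqref{nls}. This holds exactly for $y=U$.

Let $r\ge1$, and let $V$ be the polynomial for $r-1$. Any solution for $r$ truncates to $V$, so it has the form $V+\eps^rW$. Write $F(V)\equiv\eps^rf$ and $G(V)\equiv\eps^rg$ modulo $\eps^{r+1}$. Here $f$ and $g=Pg$ lie in $X$. By \eqref{limit}, the conditions on $V+\eps^rW$ are
\begin{equation}\label{step}
LW=-f,\qquad
(\partial_\tau+S)PW_1=P\big(T'(V^0)W\big)_1-g,\qquad
PW_1(0,\cdot)=0,
\end{equation}
where $T'$ is the derivative of $u\mapsto T(u)$. With $V^{-1}=0$, the profile
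\[
f=BV^{r-1}+\partial_\tau V^{r-2}-\sum_{a+b+c=r-2}T(V^a,V^b,V^c)
\]
has degree at most $r+1\le m+3$. Only odd harmonics occur, so the degree is at most $m+2$. The coefficient of $\eps^r$ in $KF(V)_1=\eps^2G(V)$ gives $Pf_1=0$, that is, $f_1$ takes values in the range of the Hermitian matrix $\cL_1$.

We can therefore define a profile $Z\in X$ of degree at most $r+1$ by $Z_j=\ii\cL_j^{-1}f_j$ for $j=1,3,\dots,m+2$, where $\cL_1$ is inverted on its range, so that $PZ_1=0$. The first equation in \eqref{step} holds if and only if $W=Z+(ye^{\ii\theta}+\mathrm{c.c.})$ with $y=Py$. The other two then form a problem \eqref{lin} for $y=PW_1$. By Lemma~\ref{lem:lin} it has exactly one solution, and $y=Py\in X$.
\end{proof}

\section{Bounds for the modulation functions and the error}\label{sec:bounds}

Let $\widetilde V=\sum_{\ell=0}^{m+2}\eps^\ell V^\ell$ be the polynomial of Proposition~\ref{prop} for $r=m+2$.

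\subsection{The modulation functions}

Define
\begin{equation}\label{uj}
u_j(t,x)=\sum_{\ell=0}^m\eps^\ell V_j^\ell(\eps t,x-c_gt).
\end{equation}
Item~1 of Theorem~\ref{thm} is part of \eqref{cong}. Item~2 holds because $V_j^\ell\in\Cb$, $P^\perp V_1^0=0$, and $V_j^\ell=0$ for $\ell<|j|-1$. The last fact also gives $u_j=0$ for $|j|\ge m+2$, and hence
\begin{equation}\label{trunc}
\widetilde V(\eps t,x-c_gt,\phi)=\sum_{|j|\le m,\ j\text{ odd}}u_je^{\ii j\phi}+\Ord(\eps^{m+1}).
\end{equation}

\subsection{The error}

Fix an integer $s>(d+3)/2$, and let $\|\cdot\|$ be the norm of $H^s(\R^d\times\R/2\pi\mathbb Z;\R^n)$. It controls a function and its first derivatives in the maximum norm, and $T$ is Lipschitz on bounded subsets of this space. The real operator $\eps^{-2}L+\eps^{-1}B$ has a skew-Hermitian symbol, so it generates a group of isometries. By the contraction principle, the problem $F(V)=0$, $V(0)=\widetilde V(0)$ has a solution that is continuous with values in $H^s$ and can be continued as long as its norm stays bounded \cite[Section 6.1]{Paz83}. By the equation, $V$ is a $C^1$ function of $(\tau,\xi,\theta)$.

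The polynomial $F(\widetilde V)$ has coefficients in $X$ and is divisible by $\eps^{m+3}$. Thus $\|\eps^{-2}F(\widetilde V)\|\le C\eps^{m+1}$ and $\|\widetilde V\|\le C$ on $I$, for $\eps\le1$. As long as $\|V-\widetilde V\|\le1$, Duhamel's formula gives
\[
\|(V-\widetilde V)(\tau)\|\le C\eps^{m+1}+C\int_0^\tau\|(V-\widetilde V)(\sigma)\|\,d\sigma ,
\]
and Gronwall's lemma gives $\|V-\widetilde V\|\le C'\eps^{m+1}$, with constants independent of $\eps$. If $C'\eps^{m+1}<1$, then by continuity the norm never reaches $1$. So $V$ exists and obeys this bound on all of $I$.

The function $u(t,x)=V(\eps t,x-c_gt,\phi)$ solves \eqref{pde} on $[0,\tend/\eps]$, and \eqref{trunc} yields \eqref{mfe} with item~3.

\section{Uniqueness}\label{sec:unique}

Now let $u$ and $u_j$ be any family with the properties in Theorem~\ref{thm}. It suffices that $u$ solves \eqref{pde} in the sense of distributions. Regard $u$ and $\phi$ as functions of $(\tau,\xi)=(\eps t,x-c_gt)$, and form $W=\sum_{\ell=0}^m\eps^\ell\sum_jv_j^\ell e^{\ii j\theta}$ from the coefficients in \eqref{expansion}. Then $PW_1(0,\cdot)=p$ by item~1, and in the maximum norm
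\begin{equation}\label{uW}
u=W|_{\theta=\phi}+\Ord(\eps^{m+1}),\qquad T(u)=T(W)|_{\theta=\phi}+\Ord(\eps^{m+1}).
\end{equation}
Put $a_j=e^{-\ii j\phi}u$ and $b_j=e^{-\ii j\phi}T(u)$ for all odd $j$. Then
\begin{equation}\label{ab}
(\ii\cL_j+\eps B+\eps^2\partial_\tau)a_j-\eps^2b_j=0,\qquad
(K\partial_\tau+SP+\eps K_2B)a_1-Kb_1=0 .
\end{equation}
The first equation is \eqref{pde} rewritten, and the second follows by applying $\eps^{-2}K$ to it for $j=1$.

Call a family of distributions on $(0,\tend)\times\R^d$ \emph{negligible} if its pairing with each fixed test function is $\Ord(\eps^{m+1})$. The differences $a_j-W_j$ and $b_j-T(W)_j$ are negligible. Indeed, up to the errors in \eqref{uW}, they are finite sums of terms $\eps^\ell h\,e^{\ii\nu\phi}$ with $\ell\ge0$, $\nu\ne0$ and $h\in\Cb$ independent of $\eps$. Since $\nabla_\xi\phi=\kappa/\eps\neq0$, each integration by parts in the direction $\kappa$ gains a factor $\eps$ in such a term.

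The operators in \eqref{ab} have constant coefficients and contain no negative powers of $\eps$, so they preserve negligibility. Comparing \eqref{ab} with \eqref{Fj} and \eqref{G}, we see that all $F(W)_j$ and $G(W)$ are negligible. They are polynomials in $\eps$, so their coefficients up to order $m$ vanish. Hence $W$ satisfies \eqref{cong} with $r=m$, and Proposition~\ref{prop} gives $v_j^\ell=V_j^\ell$ for $\ell\le m$. The functions $u_j$ therefore agree with \eqref{uj} up to $\Ord(\eps^{m+1})$, and Theorem~\ref{thm} is proved. \qed

\begin{thebibliography}{DJMR96}

\bibitem[BJL24]{BJL}
J.~Baumstark, T.~Jahnke and C.~Lubich.
Polarized high-frequency wave propagation beyond the nonlinear Schr\"odinger approximation.
\emph{SIAM J. Math. Anal.} 56(1):454--473, 2024.
Numbering and comments in the text refer to the preprint version of June 2022.

\bibitem[CL09]{CL09}
M.~Colin and D.~Lannes.
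Short pulses approximations in dispersive media.
\emph{SIAM J. Math. Anal.} 41(2):708--732, 2009.

\bibitem[DJMR96]{DJMR96}
P.~Donnat, J.-L.~Joly, G.~M\'etivier and J.~Rauch.
Diffractive nonlinear geometric optics.
\emph{S\'eminaire \'Equations aux d\'eriv\'ees partielles}, \'Ecole Polytechnique, 1995--1996, exp.~17.

\bibitem[DLS14]{DLS14}
E.~Dumas, D.~Lannes and J.~Szeftel.
Variants of the focusing NLS equation. Derivation, justification and open problems related to filamentation.
arXiv:1405.7308, 2014.

\bibitem[KSM92]{KSM92}
P.~Kirrmann, G.~Schneider and A.~Mielke.
The validity of modulation equations for extended systems with cubic nonlinearities.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 122:85--91, 1992.

\bibitem[Lan98]{Lan98}
D.~Lannes.
Dispersive effects for nonlinear geometrical optics with rectification.
\emph{Asymptot. Anal.} 18:111--146, 1998.

\bibitem[Lan11]{Lan11}
D.~Lannes.
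High-frequency nonlinear optics: from the nonlinear Schr\"odinger approximation to ultrashort-pulses equations.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 141:253--286, 2011.

\bibitem[LMS25]{LMS25}
A.~Logioti, X.~Meng and G.~Schneider.
Some remarks about an effective description of high-frequency wave-packet propagation.
arXiv:2501.18762, 2025.

\bibitem[Paz83]{Paz83}
A.~Pazy.
\emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}.
Springer, New York, 1983.

\bibitem[SL26]{SL26}
Y.~Shi and C.~Lubich.
Weighted finite difference methods for a nonlinear Klein--Gordon equation with high oscillations in space and time.
arXiv:2602.03322, 2026.

\bibitem[SU17]{SU17}
G.~Schneider and H.~Uecker.
\emph{Nonlinear PDEs: A Dynamical Systems Approach}.
American Mathematical Society, Providence, 2017.

\end{thebibliography}

\end{document}
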